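\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=22mm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\set}{\mathcal}
\newcommand{\err}{\varepsilon_{X|Y}}

\begin{document}

\title{Fano's Inequality for the Arimoto-R\'enyi Conditional Entropy
via Random Relabeling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\normalsize
This paper gives a short proof of the generalized Fano inequality of Sason
and Verd\'u, which bounds the Arimoto-R\'enyi conditional entropy in terms of
the error probability of a Bayesian $M$-ary test. The hypotheses are relabeled
at random, with the decision always receiving the first label. This preserves
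the conditional entropy, and the desired bound is exactly the R\'enyi entropy
of the label of the true hypothesis. The theorem, including its necessary and
sufficient condition for equality, is then a single instance of the fact that
conditioning reduces entropy, which is proved here from Jensen's inequality.
The argument covers all positive orders, arbitrary observations, and list
decoding. The same fact also yields the companion lower bound on countable
alphabets.
\end{abstract}

\section{Introduction}

A Bayesian test among $M$ hypotheses is specified by:
\begin{itemize}
\item an unknown hypothesis $X$, drawn from a set $\set{X}$ of $M$ elements; and
\item an observation $Y$, with values in an arbitrary measurable space $\set{Y}$.
\end{itemize}
Let $\err$ be the smallest achievable probability of guessing $X$ incorrectly
from $Y$. The main result of Sason and Verd\'u \cite[Theorem~3]{SV} extends
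Fano's inequality to the Arimoto-R\'enyi conditional entropy of any order
$\alpha\in(0,\infty)$:
\begin{align}\label{eq:intro}
H_\alpha(X|Y)\le \log M-d_\alpha\bigl(\err\,\|\,1-\tfrac1M\bigr),
\end{align}
where $d_\alpha$ is the binary R\'enyi divergence. It also determines when
equality holds. The textbook proof for $\alpha=1$ relies on the chain rule,
which fails at other orders.

\subsection{Existing proofs}\label{sec:existing}

\begin{enumerate}
\item\label{i:SV}
Sason and Verd\'u \cite{SV} bound the entropy of each posterior by means of the
data processing inequality for the R\'enyi divergence. They then average over
$Y$ with Jensen's inequality, after checking the convexity or concavity of an
auxiliary function by differentiating it twice.

\item\label{i:Renes}
Renes \cite{Renes} applies data processing to
$D_\alpha(P_{XY}\|P_U\times Q_Y)$, where $U$ is equiprobable on $\set{X}$.
Together with the variational formula
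$H_\alpha(X|Y)=\log M-\min_{Q_Y}D_\alpha(P_{XY}\|P_U\times Q_Y)$, this gives
\eqref{eq:intro}, and a quantum version for $\alpha\ge\frac12$. Necessary
conditions for equality require a further argument. For equiprobable $X$, the
inequality goes back to Polyanskiy and Verd\'u \cite{PV}.

\item\label{i:maj}
Sakai \cite{Sakai} and Rioul \cite{Rioul23} obtain Fano-type inequalities for
broad classes of uncertainty measures by combining concavity with majorization.
These are the approaches closest to the present one.

\item
Sakai and Iwata \cite{SI} recover \eqref{eq:intro} from sharp bounds between
conditional entropies of two distinct orders. An earlier Fano-type inequality
of Arimoto \cite{Arimoto71}, based on a variational definition of entropy,
offers another route, which is discussed in \cite{SV}.
\end{enumerate}

\subsection{Contributions and paper organization}

Our proof of \eqref{eq:intro} constructs a random permutation $\Pi$, and a
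label $Z=\Pi(X)$, such that
\begin{align}
H_\alpha(X|Y)=H_\alpha(Z|Y,\Pi)\le H_\alpha(Z)
=\log M-d_\alpha\bigl(\err\,\|\,1-\tfrac1M\bigr).
\end{align}
The proofs in Items~\ref{i:Renes}) and~\ref{i:maj}) are already short, but each
combines two tools. Here there is only one, the inequality
$H_\alpha(Z|W)\le H_\alpha(Z)$, and its equality condition is the equality
condition of the theorem. No property of the R\'enyi divergence, variational
formula, majorization, or auxiliary convex function is needed.

The ingredients are not new. That conditioning reduces $H_\alpha$ is due to
Arimoto \cite{Arimoto77} (see also \cite{FB}). Averaging over permutations is
the classical link between symmetric concave functions and majorization
\cite{MOA}, and it is the analogue of twirling in quantum information theory.
Relabeling $X$ according to the observation is familiar for the Shannon entropy
(see, e.g., \cite{AS}). Our contribution is the observation that a
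\emph{random} relabeling produces the extremal distribution exactly, so that no
maximization of entropy remains to be done.

Section~\ref{sec:defs} contains the definitions and the only lemma.
Section~\ref{sec:main} proves:
\begin{enumerate}
\setcounter{enumi}{4}
\item the generalized Fano inequality \cite[Theorem~3]{SV}
(Theorem~\ref{thm:fano});
\item its list-decoding version \cite[Theorem~8]{SV} (Theorem~\ref{thm:list});
\item the companion lower bound \cite[Theorem~11]{SV}
(Theorem~\ref{thm:lower}), which is not used in the other two proofs.
\end{enumerate}
Section~\ref{sec:concl} concludes the paper.

\section{R\'enyi Measures: Definitions and a Basic Property}\label{sec:defs}

For a probability mass function $p$, write
$\|p\|_\alpha=\bigl(\sum_z p^\alpha(z)\bigr)^{1/\alpha}$.

\begin{definition}[\cite{Arimoto77}]\label{def:H}
Let $Z$ be a discrete random variable, and let $W$ be arbitrary. For
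$\alpha\in(0,1)\cup(1,\infty)$, the R\'enyi entropy and the Arimoto-R\'enyi
conditional entropy are
\begin{align}
H_\alpha(Z)&=\frac{\alpha}{1-\alpha}\,\log\|P_Z\|_\alpha,\label{eq:H}\\
H_\alpha(Z|W)&=\frac{\alpha}{1-\alpha}\,
\log\E\bigl[\|P_{Z|W}(\cdot|W)\|_\alpha\bigr].\label{eq:Hc}
\end{align}
At $\alpha=1$, they are the Shannon quantities $H(Z)$ and $H(Z|W)$.
\end{definition}

\begin{definition}\label{def:d}
For $t\in[0,1]$, $s\in(0,1)$ and $\alpha\in(0,1)\cup(1,\infty)$, the binary
R\'enyi divergence is
\begin{align}
d_\alpha(t\|s)=\frac1{\alpha-1}\,
\log\bigl(t^\alpha s^{1-\alpha}+(1-t)^\alpha(1-s)^{1-\alpha}\bigr),
\end{align}
and $d_1(t\|s)=t\log\frac ts+(1-t)\log\frac{1-t}{1-s}$, with $0\log0=0$.
\end{definition}

Suppose that $Z$ has $L$ masses equal to $\frac{1-t}{L}$ and $M-L$ masses equal
to $\frac{t}{M-L}$, where $1\le L<M$. Substitution in the definitions gives
\begin{align}
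H_\alpha(Z)&=\frac1{1-\alpha}\,
\log\bigl(L^{1-\alpha}(1-t)^\alpha+(M-L)^{1-\alpha}\,t^\alpha\bigr)
\label{eq:two-a}\\
&=\log M-d_\alpha\bigl(t\,\|\,1-\tfrac LM\bigr).\label{eq:two}
\end{align}
At $\alpha=1$, the right side of \eqref{eq:two-a} is replaced by
$(1-t)\log\frac{L}{1-t}+t\log\frac{M-L}{t}$, and \eqref{eq:two} still holds.

The following known property is Minkowski's inequality in entropic form.

\begin{lemma}\label{lem}
If $Z$ takes finitely many values and $\alpha\in(0,\infty)$, then
\begin{align}\label{eq:lem}
H_\alpha(Z|W)\le H_\alpha(Z),
\end{align}
with equality if and only if $P_{Z|W}(\cdot|W)=P_Z$ almost surely.
\end{lemma}

\begin{IEEEproof}
Let $V=P_{Z|W}(\cdot|W)$, so that $\E[V]=P_Z$. For $\alpha=1$, apply Jensen's
inequality to the strictly concave function $t\log\frac1t$ at each $V(z)$, and
sum over $z$.

For $\alpha\ne1$, let $N=\|V\|_\alpha$ and $c=\E[N]\in(0,\infty)$. Since $N/c$
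is positive and has mean~1, it can serve as the weight in Jensen's inequality.
If $\alpha>1$, then
\begin{align}\label{eq:jensen}
\frac{\|P_Z\|_\alpha^\alpha}{c^\alpha}
=\sum_z\left(\E\left[\frac Nc\cdot\frac{V(z)}{N}\right]\right)^{\alpha}
\le\sum_z\E\left[\frac Nc\left(\frac{V(z)}{N}\right)^{\alpha}\right]
=\E\left[\frac Nc\right]=1,
\end{align}
and the inequality is reversed if $\alpha<1$. Taking logarithms and dividing by
$1-\alpha$ gives \eqref{eq:lem} in both cases. As $t^\alpha$ is strictly convex
or strictly concave, equality holds if and only if $V/N$ is almost surely
constant. Because $V$ sums to~1, this is equivalent to $V$ being almost surely
constant, hence equal to $P_Z$.
\end{IEEEproof}

\section{Bounds on $H_\alpha(X|Y)$ in Terms of the Error Probability}
\label{sec:main}

\subsection{Upper bound: The generalized Fano inequality}

Let $\set{L}^*\colon\set{Y}\to\set{X}$ be a deterministic maximum-a-posteriori
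decision rule, so that
\begin{align}\label{eq:eps}
\err=\prob[X\ne\set{L}^*(Y)]=1-\E\Bigl[\max_{x\in\set{X}}P_{X|Y}(x|Y)\Bigr].
\end{align}
Posteriors are defined only up to $P_Y$-null sets, so the conditions for
equality are stated for almost every $y$.

\begin{theorem}\label{thm:fano}
Let $|\set{X}|=M$ with $2\le M<\infty$, and let $\alpha\in(0,\infty)$. Then
\begin{align}\label{eq:fano}
H_\alpha(X|Y)\le\log M-d_\alpha\bigl(\err\,\|\,1-\tfrac1M\bigr),
\end{align}
with equality if and only if, for $P_Y$-almost every $y$,
\begin{align}\label{eq:fano-eq}
P_{X|Y}(x|y)=
\begin{dcases}
1-\err, & x=\set{L}^*(y),\\
\frac{\err}{M-1}, & x\ne\set{L}^*(y).
\end{dcases}
\end{align}
\end{theorem}

\begin{IEEEproof}
Given $(X,Y)$, draw $\Pi$ equiprobably from the bijections
$\set{X}\to\{1,\dots,M\}$ that map $\set{L}^*(Y)$ to~1, and let $Z=\Pi(X)$. If
the decision is correct, then $Z=1$. Otherwise, $Z$ is equiprobable on
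$\{2,\dots,M\}$. Thus,
\begin{align}\label{eq:PZ}
P_Z=\left[1-\err,\ \frac{\err}{M-1},\ \dots,\ \frac{\err}{M-1}\right].
\end{align}
By construction, $\Pi$ is conditionally independent of $X$ given $Y$. Hence,
almost surely,
\begin{align}\label{eq:post}
P_{Z|Y,\Pi}\bigl(\Pi(x)\,|\,Y,\Pi\bigr)=P_{X|Y}(x|Y),\qquad x\in\set{X}.
\end{align}
It follows that
\begin{align}
H_\alpha(X|Y)&=H_\alpha(Z|Y,\Pi)\label{eq:s1}\\
&\le H_\alpha(Z)\label{eq:s2}\\
&=\log M-d_\alpha\bigl(\err\,\|\,1-\tfrac1M\bigr),\label{eq:s3}
\end{align}
where \eqref{eq:s1} holds because the two posteriors in \eqref{eq:post} have
the same masses; \eqref{eq:s2} is Lemma~\ref{lem} with $W=(Y,\Pi)$; and
\eqref{eq:s3} follows from \eqref{eq:PZ} and \eqref{eq:two} with $L=1$.

By Lemma~\ref{lem} and \eqref{eq:post}, equality holds in \eqref{eq:s2} if and
only if $P_{X|Y}(x|Y)=P_Z(\Pi(x))$ almost surely for every $x$. Since
$\Pi(x)=1$ exactly when $x=\set{L}^*(Y)$, \eqref{eq:PZ} turns this condition
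into \eqref{eq:fano-eq}.
\end{IEEEproof}

\begin{remark}
The randomness of $\Pi$ is what saves a step. A deterministic relabeling also
gives \eqref{eq:s1}--\eqref{eq:s2}, but the last $M-1$ masses of $Z$ need not
be equal, and a second inequality is then required to bound $H_\alpha(Z)$.
\end{remark}

\begin{example}
In \cite[Example~1]{SV}, the three equally likely posteriors are
$\frac1{15}[8,3,4]$, $\frac1{15}[1,5,9]$ and $\frac1{15}[6,7,2]$, so that
$\err=\frac7{15}$. After relabeling, the posterior of $Z$ is equally likely to
be $\frac1{15}$ times any of
\[
[8,3,4],\quad[8,4,3],\quad[9,1,5],\quad[9,5,1],\quad[7,6,2],\quad[7,2,6].
\]
Their average is $P_Z=\bigl[\frac8{15},\frac7{30},\frac7{30}\bigr]$, in
agreement with \eqref{eq:PZ}.
\end{example}

\subsection{Decision rules that output a list}

\begin{theorem}\label{thm:list}
Let $|\set{X}|=M<\infty$ and $1\le L<M$. Let $\set{L}$ be any decision rule
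that assigns to each $y$ a set $\set{L}(y)\subset\set{X}$ of $L$ elements, and
let $P_{\set{L}}=\prob[X\notin\set{L}(Y)]$. For all $\alpha\in(0,\infty)$,
\begin{align}\label{eq:list}
H_\alpha(X|Y)\le\log M-d_\alpha\bigl(P_{\set{L}}\,\|\,1-\tfrac LM\bigr),
\end{align}
with equality if and only if, for $P_Y$-almost every $y$,
\begin{align}\label{eq:list-eq}
P_{X|Y}(x|y)=
\begin{dcases}
\frac{1-P_{\set{L}}}{L}, & x\in\set{L}(y),\\
\frac{P_{\set{L}}}{M-L}, & x\notin\set{L}(y).
\end{dcases}
\end{align}
\end{theorem}

\begin{IEEEproof}
Given $(X,Y)$, draw $\Pi$ equiprobably from the bijections
$\set{X}\to\{1,\dots,M\}$ that map $\set{L}(Y)$ onto $\{1,\dots,L\}$. Then
$Z=\Pi(X)$ has mass $\frac{1-P_{\set{L}}}{L}$ at each of the first $L$ labels,
and mass $\frac{P_{\set{L}}}{M-L}$ at each of the others. Relations
\eqref{eq:post}--\eqref{eq:s2} hold as before, and \eqref{eq:two} gives
\eqref{eq:list}. The condition for equality, $P_{X|Y}(x|Y)=P_Z(\Pi(x))$ almost
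surely for every $x$, is now \eqref{eq:list-eq}.
\end{IEEEproof}

\begin{remark}
If $L=M$, the label $Z$ is equiprobable. The same proof gives
$H_\alpha(X|Y)\le\log M$, with equality if and only if the posterior is almost
surely equiprobable.
\end{remark}

\begin{remark}
Suppose that all posterior masses are positive, and use
\eqref{eq:H}--\eqref{eq:Hc} with $\alpha<0$. Since $t^\alpha$ is convex on
$(0,\infty)$, \eqref{eq:jensen} holds as written, and dividing its logarithm by
$1-\alpha>0$ reverses \eqref{eq:lem}. The same relabeling therefore yields
\begin{align}
H_\alpha(X|Y)\ge\frac1{1-\alpha}\,
\log\bigl(L^{1-\alpha}(1-P_{\set{L}})^\alpha
+(M-L)^{1-\alpha}P_{\set{L}}^\alpha\bigr).
\end{align}
Dropping the first term inside the logarithm and solving for $P_{\set{L}}$
recovers the negative-order bounds in \cite[Theorems~6 and~9]{SV}.
\end{remark}

\subsection{Lower bound}

In this subsection, $\set{X}$ may be countably infinite. The proof of the next
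result in \cite{SV} uses Schur concavity on countable alphabets and the
computation of a convex envelope. Lemma~\ref{lem} can replace both, this time
by revealing side information instead of discarding it. We use the classical
representation of a monotone distribution as a mixture of equiprobable ones,
which also underlies Li's discrete layered entropy \cite{Li}.

\begin{theorem}\label{thm:lower}
Let $\alpha\in(0,1)\cup(1,\infty)$, let
$k=\bigl\lfloor\frac1{1-\err}\bigr\rfloor$, and define
\begin{align}\label{eq:g}
g(t)=k^{\frac1\alpha}(1-t)+\Delta\,\bigl(1-k(1-t)\bigr),
\qquad \Delta=(k+1)^{\frac1\alpha}-k^{\frac1\alpha}.
\end{align}
Then
\begin{align}\label{eq:lower}
H_\alpha(X|Y)\ge\frac{\alpha}{1-\alpha}\,\log g(\err).
\end{align}
\end{theorem}

\begin{IEEEproof}
Consider a distribution $p$ with finitely many nonzero masses
$p_1\ge p_2\ge\cdots$. Let $\prob[K=n]=n\,(p_n-p_{n+1})$ for $n\ge1$; these
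numbers are nonnegative and sum to~1. Given $K$, let $Z$ be equiprobable on
$\{1,\dots,K\}$. Telescoping shows that $\prob[Z=i]=p_i$ and $\E[1/K]=p_1$. For
$\alpha\in(0,1)$,
\begin{align}
\|p\|_\alpha&\ge\E\left[\frac{K^{1/\alpha}}{K}\right]\label{eq:l1}\\
&\ge\E\left[\frac{k^{1/\alpha}+(K-k)\,\Delta}{K}\right]\label{eq:l2}\\
&=g(1-p_1),\label{eq:l3}
\end{align}
where \eqref{eq:l1} is Lemma~\ref{lem} with $W=K$; \eqref{eq:l2} holds because,
at every positive integer, the convex function $t^{1/\alpha}$ lies on or above
its secant line through $k$ and $k+1$; and \eqref{eq:l3} uses $\E[1/K]=p_1$.
For $\alpha>1$, both inequalities are reversed. The resulting comparison
between $\|p\|_\alpha$ and $g(1-p_1)$ extends to infinite supports: apply it to
$(p_1,\dots,p_m)/(p_1+\cdots+p_m)$ and let $m\to\infty$.

Now take $p=P_{X|Y}(\cdot|Y)$ and average over $Y$. Since $g$ is affine,
\eqref{eq:eps} gives $\E\bigl[\|P_{X|Y}(\cdot|Y)\|_\alpha\bigr]\ge g(\err)$ for
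$\alpha<1$, and the reverse inequality for $\alpha>1$. The choice of $k$
ensures that $g(\err)>0$, and \eqref{eq:lower} follows from \eqref{eq:Hc}.
\end{IEEEproof}

\begin{remark}
Expanding \eqref{eq:g} gives
\begin{align}
g(t)=\bigl(k(k+1)^{\frac1\alpha}-k^{\frac1\alpha}(k+1)\bigr)\,t
+k^{\frac1\alpha+1}-(k-1)(k+1)^{\frac1\alpha},
\end{align}
which is the function in \cite[Theorem~11]{SV} on the interval
$\bigl[1-\frac1k,\,1-\frac1{k+1}\bigr)$ that contains $\err$. Equality holds in
\eqref{eq:lower} whenever almost every posterior is equiprobable on $k$ or
$k+1$ points, since \eqref{eq:l1} and \eqref{eq:l2} are then equalities.
\end{remark}

\section{Conclusions}\label{sec:concl}

Fano's inequality for the Arimoto-R\'enyi conditional entropy says that the
randomly assigned label of the true hypothesis is at least as uncertain without
the observation and the labeling as it is with them. Equality holds precisely
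when they carry no information about that label. This reading covers every
positive order and every list size. The companion lower bound follows from the
same principle, applied to side information that makes each posterior
equiprobable on its support.

\end{document}
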